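\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Nested $\ell_p$-sums and the complexity of isomorphism]
{Nested $\ell_p$-sums and the complexity of isomorphism between separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathsf T}
\newcommand{\proj}{\operatorname{proj}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ferenczi, Louveau and Rosendal that
isomorphism between separable Banach spaces is a complete analytic equivalence
relation. The spaces used are iterated $\ell_p$-sums along a tree, with an
exponent that changes from node to node, and they are told apart by textbook
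facts about $\ell_p$. No interpolation is needed. The same reduction handles
Lipschitz isomorphism, (complemented) biembeddability and permutative
equivalence of bases. It also shows that isomorphism is already complete on the
subspaces of $L_p$, for every $1\leq p<2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To classify a family of mathematical objects is to attach to them invariants
that decide when two of them are the same. One classification problem is thus no
harder than another if its instances can be translated explicitly into instances
of the other. When the objects are coded by the points of a standard Borel space,
it is customary to take ``explicit'' to mean Borel, and this leads to the
following notion.

\begin{defi}
A binary relation $R$ on a standard Borel space is {\em Borel reducible} to
another such relation $R'$ if some Borel map $f$ between the underlying spaces
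satisfies $aRb\Leftrightarrow f(a)R'f(b)$ for all $a,b$. An analytic equivalence
relation (respectively, quasiorder) is {\em complete} if all analytic equivalence
relations (respectively, quasiorders) are Borel reducible to it.
\end{defi}

The first natural complete relations, such as biembeddability of countable
graphs, were found by Louveau and Rosendal \cite{lr}. For isomorphism of
separable Banach spaces, lower bounds were obtained by Bossard \cite{b}, Rosendal
\cite{r}, and Ferenczi and Galego \cite{fg}, before Ferenczi, Louveau and
Rosendal \cite{flr} proved that this relation is complete.

Their proof, which is the only one we know of, has three stages. The normal form
theorem of \cite{lr} is used to pass from an analytic relation to pruned normal
trees. Each tree gives an $\ell_2$-Baire sum, to which the interpolation method of
Davis, Figiel, Johnson and Pe\l czy\'nski \cite{dfjp} is applied. The subspaces
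of the resulting space are then analysed by the structure theorems of Argyros and
Dodos \cite{ad}, which carry most of the analytic difficulty.

We give here a proof that needs none of these tools. The norm is defined by a
one-line recursion, and the analysis of its subspaces comes down to Minkowski's
inequality and a gliding hump in an ordinary $\ell_q$-sum.

\section{Notation and standard facts}

We write $\om=\{0,1,2,\ldots\}$ and $2=\{0,1\}$. The length of a sequence $t$ is
$|t|$, its restriction to length $n$ is $t|n$, and $t\subseteq w$ means that $w$
extends $t$. If moreover $|w|=|t|+1$, then $w$ is a {\em child} of $t$. A
{\em tree} is a non-empty set $T$ of finite sequences closed under restriction,
and $[T]$ is its set of infinite branches.

Let $\TT=(2\times\om)^{<\om}$. Its nodes are pairs $t=(u,s)$ of sequences of
equal length, and its branches are pairs $(\alpha,\beta)\in2^\om\times\om^\om$.
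We call $u$, respectively $\alpha$, the {\em label}. For a tree $T\subseteq\TT$
and $t\in T$, put
\[
\proj[T]=\{\alpha\mid\exists\beta\ (\alpha,\beta)\in[T]\},\qquad
T^t=\{w\in T\mid t\subseteq w\}.
\]
An {\em embedding} between subtrees $S,T$ of $\TT$ is an injection
$\phi\colon S\to T$ that preserves labels and satisfies $\phi(t|n)=\phi(t)|n$.
It is an isomorphism of $S$ onto the subtree $\phi(S)$.

Banach spaces are real, subspaces are closed, and an embedding of Banach spaces
is a linear isomorphism onto a subspace. An operator is {\em strictly singular}
if it is not an embedding on any infinite-dimensional subspace. For
$1<p,q<\infty$, we use the following classical facts.
\begin{itemize}
\item[(A)] Every infinite-dimensional subspace of $\ell_p$ contains a copy of
$\ell_p$, and $\ell_q$ does not embed into $\ell_p$ if $q\neq p$
\cite[Section 2.a]{lt}.
\item[(B)] A finite sum of strictly singular operators is strictly singular
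\cite[Section 2.c]{lt}.
\item[(C)] In a space with a basis, a weakly null sequence bounded away from $0$
has a subsequence equivalent to a block sequence \cite[Section 1.a]{lt}.
\end{itemize}
Two further facts are needed only for the Lipschitz statements.
\begin{itemize}
\item[(D)] A space with a shrinking and boundedly complete basis is reflexive
\cite[Section 1.b]{lt}.
\item[(E)] A separable Banach space that is Lipschitz isomorphic to a subset of a
reflexive space $Z$ embeds linearly into $Z$ \cite[Chapter 7]{bl}.
\end{itemize}

\section{The Borel space of separable Banach spaces}

As in \cite{b}, separable Banach spaces are coded by the set $\mathfrak B$ of
subspaces of $C[0,1]$. With the $\sigma$-algebra generated by the sets
$\{Y\mid Y\cap V\neq\emptyset\}$, $V$ open, this is a standard Borel space. The
subspaces of any other separable Banach space are coded in the same way.

It is well known that the relations we consider are analytic. Indeed, there are
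Borel maps $d_n$ such that $(d_n(Y))_n$ is dense in $Y$ for each $Y$
\cite[12.13]{k}. A linear or Lipschitz map on $Y$ is determined by its values at
the points $d_n(Y)$, and the sequences of values that define an embedding into
$Z$, or an isomorphism onto $Z$, are described by a Borel condition. For
complemented embeddings one also quantifies over the values of a left inverse.
So only the reductions remain to be constructed.

\section{Results}

Our aim is a new proof of the main theorem of \cite{flr}.

\begin{thm}[Ferenczi, Louveau and Rosendal]\label{main}
Isomorphism between separable Banach spaces is a complete analytic equivalence
relation.
\end{thm}

The reduction also yields the companion results of \cite{flr}.

\begin{thm}[Ferenczi, Louveau and Rosendal]\label{companions}
Embeddability, complemented embeddability and Lipschitz embeddability between
separable Banach spaces are complete analytic quasiorders. The associated
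relations of biembeddability, Lipschitz isomorphism, and permutative equivalence
of unconditional bases are complete analytic equivalence relations.
\end{thm}

For $1\leq p<2$, Ferenczi and Galego \cite{fg} showed that isomorphism between
subspaces of $L_p=L_p[0,1]$ is at least as complex as the product of the complete
$K_\sigma$ equivalence relation with equality of countable sets of reals. Our
spaces are explicit enough to give the exact complexity, which we have not found
in the literature.

\begin{thm}\label{Lp}
For every $1\leq p<2$, isomorphism between subspaces of $L_p$ is a complete
analytic equivalence relation.
\end{thm}

The overall plan is that of \cite{flr}. Points $\alpha\in2^\om$ are coded by
exponents $p_\alpha$, and a tree $T$ is turned into a space that contains
$\ell_{p_\alpha}$ exactly when $\alpha\in\proj[T]$. Embeddings of trees in both
directions give an isomorphism by Mityagin's Schr\"oder--Bernstein argument
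\cite{m}, and reflexivity takes care of Lipschitz maps.

The difference lies in the space. In a Baire sum, incomparable parts of the tree
are combined with the fixed exponent $2$. We combine the children of each node
with the exponent of that node. A copy of $\ell_{p_\alpha}$ can then be pushed from
a node to one of its children, and so along a branch. Far out on this branch
{\em all} the exponents in the norm are close to one another, which forces the
label of the branch to be $\alpha$.

Several ingredients have predecessors. Splitting a tree space at its root is the
usual way of treating well-founded trees; see \cite{b}. Sums of $\ell_q$-spaces
with varying $q$ are used for reductions in \cite{fg}, and nested norms with
varying exponents on sequences were studied by Talponen \cite{t}. Finally, the
paths of the next section come from the way transitivity is obtained in the
normal form theorem of \cite{lr}. We need less than that theorem, and prove what
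we need directly.

\section{Trees of paths}

\begin{prop}\label{paths}
Let $R$ be an analytic quasiorder on $2^\om$. There are trees
$T_\gamma\subseteq\TT$, $\gamma\in2^\om$, such that
\begin{enumerate}
\item whether $t\in T_\gamma$ depends only on $t$ and the first $|t|$ digits of
$\gamma$,
\item $\proj[T_\gamma]=\{\alpha\mid\alpha R\gamma\}$,
\item if $\alpha R\gamma$, then $T_\alpha$ embeds into $T_\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
As $R$ is analytic, there is a tree $U$ on $2\times2\times\om$ such that
$\alpha R\gamma$ if and only if $(\alpha,\gamma,\beta)\in[U]$ for some $\beta$. A
{\em path of height $n$} is a tuple
\[
\pi=(u_0,s_1,u_1,\ldots,s_k,u_k),\qquad k\geq1,\quad u_i\in2^n,\quad s_i\in\om^n,
\]
with $(u_{i-1},u_i,s_i)\in U$ for $1\leq i\leq k$. We regard $\pi$ as the node
$(u_0,s)$ of $\TT$, where $s(j)$ is the number of
$(s_1(j),u_1(j),\ldots,s_k(j),u_k(j))$ in a fixed enumeration of $\om^{<\om}$.
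All paths of height $0$ become the root. A path of positive height, including its
$k$, can be read off from its node, and restricting the node amounts to
restricting every entry of the path.

Let $T_\gamma$ consist of the paths, of any height $n$ and with any $k$, whose
last entry is $\gamma|n$. This is a tree, and (1) is clear.

Along a branch of $T_\gamma$ the number $k$ is constant above the root. So a branch
is a tuple $(\alpha_0,\beta_1,\alpha_1,\ldots,\beta_k,\alpha_k)$ with
$\alpha_k=\gamma$ and $(\alpha_{i-1},\alpha_i,\beta_i)\in[U]$ for all $i$. Its
label $\alpha_0$ satisfies $\alpha_0R\gamma$ by transitivity. Conversely, if
$(\alpha,\gamma,\beta)\in[U]$, then $(\alpha,\beta,\gamma)$ is a branch with
$k=1$ and label $\alpha$. This proves (2).

For (3), fix $\beta$ with $(\alpha,\gamma,\beta)\in[U]$, and append the two
entries $\beta|n$, $\gamma|n$ to each path of height $n$ in $T_\alpha$. The result
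is a path in $T_\gamma$. This operation is injective, keeps $u_0$, and commutes
with restriction.
\end{proof}

\section{A nested $\ell_p$-tree basis}

Fix $1<r<2$. For a finite or infinite binary sequence $u$, put
\[
p_u=r+(2-r)\sum_{i<|u|}\frac{1+u(i)}{4^{i+1}}\in[r,2).
\]
The sum is an expansion in base $4$ whose digits are $1$ or $2$, followed by
zeros if $u$ is finite. Hence $u\mapsto p_u$ is injective on
$2^{<\om}\cup2^\om$. Also, for finite $u$,
\begin{equation}\label{close}
u\subseteq v\quad\Longrightarrow\quad p_u\leq p_v\leq p_u+4^{-|u|}.
\end{equation}
For a node $t=(u,s)$ we write $p(t)=p_u$.

\begin{defi}
For $x\in c_{00}(\TT)$ and $t\in\TT$, let $\|x\|_t=0$ if $x$ vanishes on $\TT^t$,
and otherwise let
\begin{equation}\label{norm}
\|x\|_t=\Big(|x(t)|^{p(t)}+\sum_{w\text{\rm\ child of }t}\|x\|_w^{p(t)}\Big)^{1/p(t)}.
\end{equation}
Let $X$ be the completion of $c_{00}(\TT)$ under $\|x\|=\|x\|_\emptyset$. For
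$A\subseteq\TT$, let $X_A$ be the closed span of the unit vectors $e_t$, $t\in A$.
\end{defi}

Only finitely many sets $\TT^t$ meet the support of $x$. So \eqref{norm} is a
finite recursion, running from the support towards the root, and our inductions
will run in the same direction. Each $\|\cdot\|_t$ is a seminorm that is monotone
in the numbers $|x(w)|$, and $\|x\|=\|x\|_t$ when $x$ is supported in $\TT^t$.
Thus $(e_t)$ is a normalised $1$-unconditional basis of $X$. Moreover, for every
tree $T\subseteq\TT$ and $t\in T$, we have isometrically
\begin{equation}\label{split}
X_{T^t}=\Big(\R e_t\oplus\bigoplus_{w\in T\text{ child of }t}X_{T^w}\Big)_{\ell_{p(t)}}.
\end{equation}

\begin{lemma}\label{isometry}
If $\phi\colon S\to T$ is an embedding of trees, then $e_t\mapsto e_{\phi(t)}$
extends to an isometry of $X_S$ onto the $1$-complemented subspace $X_{\phi(S)}$
of $X_T$.
\end{lemma}

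\begin{proof}
For a vector supported in a subtree, the nodes outside the subtree contribute
nothing to \eqref{norm}. The recursions on $S$ and on $\phi(S)$ are identical,
since $\phi$ preserves children and exponents. Coordinate projections have norm
at most $1$ by unconditionality.
\end{proof}

\begin{lemma}\label{branch}
If $\sigma$ is a branch of $\TT$ with label $\alpha$, then $(e_{\sigma|n})_n$ is
equivalent to the unit vector basis of $\ell_{p_\alpha}$.
\end{lemma}

\begin{proof}
Put $p=p_\alpha$ and $p_n=p_{\alpha|n}$. By \eqref{close},
$0\leq1/p_n-1/p\leq4^{-n}$, and so on $\R^2$ we have
$\|\cdot\|_p\leq\|\cdot\|_{p_n}\leq2^{4^{-n}}\|\cdot\|_p$. For a finite sum
$x=\sum_n\lambda_ne_{\sigma|n}$, formula \eqref{norm} reads
\[
\|x\|_{\sigma|n}=\big\|\big(\lambda_n,\|x\|_{\sigma|(n+1)}\big)\big\|_{p_n}.
\]
Replacing each $p_n$ by $p$ in turn gives
$\|\lambda\|_p\leq\|x\|\leq\prod_n2^{4^{-n}}\|\lambda\|_p\leq3\|\lambda\|_p$.
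\end{proof}

The next lemma says that, far from the root, only a narrow range of spaces
$\ell_p$ can occur.

\begin{lemma}\label{estimates}
Let $t\in\TT$, $a=p(t)$ and $b=p(t)+4^{-|t|}$. If $x_1,\ldots,x_m\in
c_{00}(\TT^t)$ have disjoint supports, then
\begin{equation}\label{ab}
\Big(\sum_j\|x_j\|^b\Big)^{1/b}\leq\Big\|\sum_jx_j\Big\|
\leq\Big(\sum_j\|x_j\|^a\Big)^{1/a}.
\end{equation}
Consequently, if $1<p<\infty$ and $\ell_p$ embeds into $X_{\TT^t}$, then
$a\leq p\leq b$.
\end{lemma}

\begin{proof}
We prove \eqref{ab} for each of the seminorms $\|\cdot\|_w$, $w\in\TT^t$, by
induction. It is trivial if all the $x_j$ vanish on $\TT^w$. Otherwise put
$q=p(w)$, which lies in $[a,b]$ by \eqref{close}, and let $i$ range over $w$ and
its children. Put $c_{wj}=|x_j(w)|$, and $c_{ij}=\|x_j\|_i$ if $i$ is a child.
Define $c_i$ in the same way from $\sum_jx_j$. Then
\[
\|(c_{ij})_j\|_b\leq c_i\leq\|(c_{ij})_j\|_a,
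\]
by disjointness if $i=w$, and by the inductive hypothesis if $i$ is a child. Take
$\ell_q$-norms in $i$. The triangle inequalities in $\ell_{b/q}$ and $\ell_{q/a}$
allow us to exchange the order of the two norms, and give
\[
\big\|\big(\|(c_{ij})_i\|_q\big)_j\big\|_b\leq\|(c_i)_i\|_q
\leq\big\|\big(\|(c_{ij})_i\|_q\big)_j\big\|_a.
\]
As $\|(c_{ij})_i\|_q=\|x_j\|_w$ and $\|(c_i)_i\|_q=\|\sum_jx_j\|_w$, this
completes the induction.

If $\ell_p$ embeds into $X_{\TT^t}$, then by (C) some block sequence $(x_j)$ in
$X_{\TT^t}$ is equivalent to the unit vector basis of $\ell_p$. By \eqref{ab}
there is a constant $K$ with $K^{-1}m^{1/b}\leq m^{1/p}\leq Km^{1/a}$ for all $m$.
Hence $a\leq p\leq b$.
\end{proof}

The last lemma is well known, and we include its proof for completeness.

\begin{lemma}\label{sums}
Let $1<p,q<\infty$ and $p\neq q$. If $\ell_p$ embeds into a finite or countable
sum $(\bigoplus_iZ_i)_{\ell_q}$ of Banach spaces, then it embeds into some $Z_i$.
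\end{lemma}

\begin{proof}
Adding zero summands, we may take the sum to be infinite. Let $Y$ be a copy of
$\ell_p$ in it, and suppose that no $Z_i$ contains $\ell_p$. By (A), each
coordinate projection is strictly singular on $Y$. By (B), so is the projection
$P_n$ onto the first $n$ summands. We can therefore choose successively unit
vectors $y_j\in Y$ and integers $0=n_0<n_1<\cdots$ such that
\[
\|P_{n_{j-1}}y_j\|<2^{-j-3},\qquad\|y_j-P_{n_j}y_j\|<2^{-j-3}\qquad(j\geq1).
\]
The vectors $z_j=(P_{n_j}-P_{n_{j-1}})y_j$ lie in disjoint sets of summands and
have norms in $[7/8,1]$, and $\sum_j\|y_j-z_j\|<1/4$. So $(y_j)$ is equivalent to
the unit vector basis of $\ell_q$, which contradicts (A).
\end{proof}

\begin{prop}\label{spectrum}
For every tree $T\subseteq\TT$ and every $\alpha\in2^\om$, the space
$\ell_{p_\alpha}$ embeds into $X_T$ if and only if $\alpha\in\proj[T]$.
\end{prop}

\begin{proof}
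One direction is Lemma \ref{branch}. For the other, suppose that $\ell_{p_\alpha}$
embeds into $X_T$, and call $t\in T$ {\em good} if it embeds into $X_{T^t}$. The
root is good. Since $p_\alpha\neq p(t)$ for all $t$, Lemma \ref{sums} applied to
\eqref{split} shows that every good node has a good child. Hence $T$ has a branch
of good nodes, with label $\gamma$, say. By Lemma \ref{estimates},
\[
p_{\gamma|n}\leq p_\alpha\leq p_{\gamma|n}+4^{-n}\qquad\text{for all }n.
\]
Thus $p_\alpha=p_\gamma$, and so $\alpha=\gamma\in\proj[T]$.
\end{proof}

\section{Isomorphism of separable Banach spaces}

We now put the two constructions together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be an analytic quasiorder. By identifying its domain with a Borel subset
of $2^\om$ and adding the diagonal, we may assume that it is defined on $2^\om$.
An equivalence relation remains one under this operation. Take the trees
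$T_\gamma$ of Proposition \ref{paths}, fix an isometric copy of $X$ in $C[0,1]$,
and put
\[
Y_\gamma=X_{T_\gamma}\in\mathfrak B.
\]
An open set $V$ meets $Y_\gamma$ if and only if it contains a vector of
$c_{00}(\TT)$ supported in $T_\gamma$. By Proposition \ref{paths}(1), this is an
open condition on $\gamma$. So $\gamma\mapsto Y_\gamma$ is Borel. We claim that it
has the following properties.
\begin{itemize}
\item[(i)] If $\alpha R\gamma$, then $Y_\alpha$ is isometric to a
$1$-complemented subspace of $Y_\gamma$.
\item[(ii)] If $\alpha R\gamma$ and $\gamma R\alpha$, then the bases of
$Y_\alpha$ and $Y_\gamma$ are permutatively equivalent. In particular, the spaces
are isomorphic.
\item[(iii)] If $\alpha R\gamma$ fails, then $Y_\alpha$ does not embed into
$Y_\gamma$.
\end{itemize}

Property (i) follows from Proposition \ref{paths}(3) and Lemma \ref{isometry}.

For (ii), take embeddings $\phi\colon T_\alpha\to T_\gamma$ and
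$\psi\colon T_\gamma\to T_\alpha$. The proof of the Schr\"oder--Bernstein theorem
provides partitions
\[
T_\alpha=A\sqcup\psi(B),\qquad T_\gamma=\phi(A)\sqcup B.
\]
By unconditionality, $Y_\alpha=X_A\oplus X_{\psi(B)}$ and
$Y_\gamma=X_{\phi(A)}\oplus X_B$. By Lemma \ref{isometry}, $\phi$ and $\psi^{-1}$
induce isometries between the corresponding summands. Together they give an
isomorphism that maps one basis onto the other.

For (iii), Propositions \ref{paths}(2) and \ref{spectrum} show that
$\ell_{p_\alpha}$ embeds into $Y_\gamma$ exactly when $\alpha R\gamma$. As $R$ is
reflexive, $\ell_{p_\alpha}$ always embeds into $Y_\alpha$, and (iii) follows.

When $R$ is an equivalence relation, (ii) and (iii) show that
$\gamma\mapsto Y_\gamma$ reduces $R$ to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{companions}]
Apply \eqref{ab} at the root. For a normalised block sequence $(x_j)$, the upper
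estimate gives $\|x_1+\cdots+x_m\|=o(m)$, so the basis of $X$ is shrinking. The
lower estimate shows that it is boundedly complete. Hence $X$ is reflexive by
(D). By (E), property (iii) then also excludes Lipschitz embeddings of $Y_\alpha$
into $Y_\gamma$. All the assertions now follow from (i)--(iii). For permutative
equivalence, the reduction is the continuous map sending $\gamma$ to the infinite
subsequence $(e_t)_{t\in T_\gamma}$ of the basis of $X$.
\end{proof}

\section{Subspaces of $L_p$}

Because the exponents increase along the branches, $X$ can be found inside $L_r$.
To see this we use two more classical results \cite[Sections 6.4 and 11.1]{ak}.
First, $L_q$ is isometric to a subspace of $L_p$ whenever $1\leq p\leq q\leq2$.
Second, a separable space that is finitely representable in $L_p$, where
$1\leq p<\infty$, is isometric to a subspace of $L_p$.

\begin{proof}[Proof of Theorem \ref{Lp}]
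Construct $X$ with $p<r<2$. Let $F\subseteq\TT$ be a finite tree. We show by
induction that $X_{F^t}$ is isometric to a subspace of $L_{p(t)}$ for every
$t\in F$. If $w\in F$ is a child of $t$, then $X_{F^w}$ embeds isometrically into
$L_{p(w)}$, and hence into $L_{p(t)}$, since $p(t)\leq p(w)<2$. So by
\eqref{split}, $X_{F^t}$ is a finite $\ell_{p(t)}$-sum of subspaces of $L_{p(t)}$,
and is therefore itself isometric to such a subspace.

At the root we find that $X_F$ embeds isometrically into $L_r$. As $X$ is the
closure of an increasing union of such spaces, it is finitely representable in
$L_r$. Thus it embeds isometrically into $L_r$, and so into $L_p$. The proof of
Theorem \ref{main} now applies with $L_p$ in place of $C[0,1]$.
\end{proof}

In particular, $X$ is uniformly convex, and all the relations in Theorems
\ref{main} and \ref{companions} are already complete on the subsequences of one
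$1$-unconditional basic sequence in $L_r$ and on their closed spans.

\end{document}
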